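\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\def\cK{\mathcal K}\def\cO{\mathcal O}\def\cF{\mathcal F}\def\cD{\mathcal D}
\def\cS{\mathcal S}\def\cY{\mathcal Y}\def\cX{\mathcal X}\def\cN{\mathcal N}
\def\cR{\mathcal R}\def\cQ{\mathcal Q}\def\cG{\mathcal G}
\def\R{\mathbb R}\def\p{\partial}\def\ve{\varepsilon}\def\ls{\lesssim}
\def\Fl{\mathrm{Fl}}\def\dd{\mathsf d}\def\ff{\mathsf f}\def\tp{\mathsf t}\def\by{\mathbf y}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Almost global existence and exact lifespan for 2-D quadratic quasilinear wave equations in exterior domains with unweighted data}
\author{Claude}
\date{Autonomous unpublished manuscript}
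\begin{document}
\maketitle

\begin{abstract}
Hou and Yin proved that a 2-D quadratic quasilinear wave equation with the first null condition, posed outside a star-shaped obstacle with the Dirichlet condition, can be solved up to time $e^{\kappa/\ve^2}$ for data of size $\ve$ supported in a fixed ball. We prove this bound with no support condition and no spatial weight: only the energy of the data and of 13 translation and rotation derivatives is assumed small. The bound becomes false if the energy is given any weight tending to zero at infinity, or if the rotation is omitted. We also determine the lifespan $T_\ve$ for unweighted data. When the second null condition fails, $\ve^2\ln T_\ve$ converges to an explicit constant for every nonzero profile, without symmetry or nondegeneracy assumptions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results and remarks}

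We study the initial boundary value problem
\begin{equation}\label{QWE}
\left\{\begin{aligned}
&\Box u=Q(\p u,\p^2u):=Q^{\alpha\beta}(\p u)\p^2_{\alpha\beta}u,&&t>0,\ x\in\cK,\\
&u=0,&&t>0,\ x\in\p\cK,\\
&u[0]=(u_0,u_1),
\end{aligned}\right.
\end{equation}
where $\Box=\p_t^2-\Delta$, $u[t]=(u,\p_tu)(t)$, and repeated indices are summed. The functions $Q^{\alpha\beta}=Q^{\beta\alpha}$ are smooth, with
\[
Q^{\alpha\beta}(p)=Q^{\alpha\beta\gamma}p_\gamma+Q^{\alpha\beta\gamma\delta}p_\gamma p_\delta+O(|p|^3).
\]
Put $\omega=(-1,\cos\theta,\sin\theta)$. We always assume the first null condition
\begin{equation}\label{null}
Q^{\alpha\beta\gamma}\omega_\alpha\omega_\beta\omega_\gamma\equiv0 .
\end{equation}
The second null condition is the vanishing of $G(\theta)=Q^{\alpha\beta\gamma\delta}\omega_\alpha\omega_\beta\omega_\gamma\omega_\delta$.

The domain $\cK=\R^2\setminus\cO$ is connected with smooth boundary, and $\{|x|\le c_0\}\subset\cO\subset\{|x|<1/2\}$ for some $c_0>0$. We assume that the compact obstacle $\cO$ is non-trapping and that some smooth vector field $X_0$ on $\overline\cK$ satisfies
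\begin{equation}\label{field}
X_0=x\ \text{for large }|x|,\qquad \p_iX_0^j\,\xi_i\xi_j\ge c|\xi|^2\ \ (c>0),\qquad X_0\cdot n\ge0\ \text{on }\p\cK,
\end{equation}
where the normal $n$ points out of $\cO$. Star-shaped obstacles qualify, with $X_0=x$. Fields of this kind for other obstacles are studied in \cite{St,MRS}.

Let $\Omega=x_1\p_2-x_2\p_1$, $Z=(\p_t,\p_1,\p_2,\Omega)$, and
\[
\|(u_0,u_1)\|_{(k)}=\sum_{i+j\le k}\|\nabla^i\Omega^j(\nabla u_0,u_1)\|_{L^2(\cK)},\qquad
E_N[u](t)=\sum_{|a|\le N}\|\p^{\le1}\p Z^au(t)\|_{L^2(\cK)} .
\]
Data are \emph{of order $k$} if $\|(u_0,u_1)\|_{(k)}<\infty$ and the functions $\p_t^ju(0)$, $j\le k$, computed from the equation, vanish on $\p\cK$.

\begin{theorem}\label{thm1}
Let $N\ge12$. There are $\ve_0,\kappa,C>0$, depending only on $\cO$, $Q$ and $N$, with the following property. If the data are of order $N+1$ and
\[
\|(u_0,u_1)\|_{(N+1)}\le\ve\le\ve_0,
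\]
then \eqref{QWE} has a solution $u\in\bigcap_{j=0}^{N+2}C^j([0,e^{\kappa/\ve^2}],H^{N+2-j}_{loc}(\overline\cK))$, and $E_N[u](t)\le C\ve$ on this interval.
\end{theorem}

To state the second result, let $w$ be a finite energy solution of $\Box w=0$ with the Dirichlet condition. By \cite{Wi} there is a unique $\cF\in L^2(\R\times\mathbb S^1)$ such that
\begin{equation}\label{rad}
\|\p w(t)-\omega\,r^{-1/2}\cF(r-t,\theta)\|_{L^2(\cK)}\to0\quad(t\to\infty),\qquad 2\|\cF\|_{L^2}^2=\|\p w(0)\|_{L^2}^2 .
\end{equation}
We call $\cF$ the radiation field of $w$. For compactly supported data $\cF=\p_\sigma F_0$, where $F_0(\sigma,\theta)$ is Friedlander's field.

\begin{theorem}\label{thm2}
Suppose $G\not\equiv0$. Let $(u_0^\ve,u_1^\ve)$ be data of order $18$ with $\|(u_0^\ve,u_1^\ve)\|_{(18)}=O(\ve)$. Assume that $\ve^{-1}(u_0^\ve,u_1^\ve)\to w[0]\neq0$ in the energy norm $\|\cdot\|_{(0)}$. Let $T_\ve$ be the lifespan in the regularity class of Theorem \ref{thm1} with $N=12$. Then $\cF\in H^{16}(\R\times\mathbb S^1)$ and
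\begin{equation}\label{limit}
\lim_{\ve\to0+}\ve^2\ln T_\ve=\tau_0:=\big(\max H\big)^{-1}\in(0,\infty),\qquad H(\sigma,\theta)=-G(\theta)\,\cF\,\p_\sigma\cF .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Suppose $G\not\equiv0$. For every $N$, the lifespan bound of Theorem \ref{thm1} becomes false, even for data in $C_0^\infty(\cK)$, after either of the following changes in the norm of the data:

\emph{(i)} $L^2(dx)$ is replaced by $L^2(p(x)dx)$, where $p>0$ is bounded and tends to $0$ at infinity;

\emph{(ii)} the norm is replaced by that of $H^{N+2}\times H^{N+1}$.
\end{corollary}

\begin{remark}
The existence statement of \cite[Theorem 1.1]{HY} concerns star-shaped obstacles and data that are small in $H^{107}\times H^{106}$ and supported in a fixed ball. It is contained in Theorem \ref{thm1}. The time decay rates in \cite{HY} have no counterpart here, since an incoming wave in our class may reach the obstacle at any time.
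\end{remark}

\begin{remark}
For compactly supported data, the lower bound in \eqref{limit} was conjectured in \cite{DHY}, and the limit was announced without proof in \cite[Remark 1.4]{HY}. The minus sign in $H$ belongs to the convention $\Box u=Q$; the equation in \cite{DHY} is $\Box u+Q=0$. We do not treat trapping obstacles, and we do not claim that the numbers of derivatives are optimal.
\end{remark}

\subsection{Previous results}

$\bullet$ In $\R^2$, with compactly supported data, Alinhac \cite{A1} proved global existence under both null conditions, and the lower bound in \eqref{limit} under \eqref{null} alone. He proved the upper bound in \cite{A2} under a nondegeneracy condition on the data. For global existence with weighted, non-compactly supported data see \cite{CLM}. In three dimensions, shock formation without nondegeneracy is treated in \cite{Ch,Sp}.

$\bullet$ Outside a 3-D star-shaped obstacle, almost global existence is due to Keel, Smith and Sogge \cite{KSS}. Metcalfe and Sogge \cite{MS} gave a proof that uses only the fields $Z$ and an integrated local energy estimate.

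$\bullet$ Outside a 2-D obstacle, Kubo \cite{Ku} proved $T_\ve\ge e^{\kappa/\ve^2}$ for cubic equations. For quadratic equations, Hou, Yin and Yuan \cite{HYY} proved global existence under both null conditions. Ding, Hou and Yin \cite{DHY} found the sharp lower bound of order $\ve^{-2}$ when \eqref{null} fails. Hou and Yin \cite{HY} proved $T_\ve\ge e^{\kappa/\ve^2}$ in the remaining case, and this is the closest earlier result. All these works assume compact support.

\subsection{Sketches of the proof}

The integrated local energy estimate for $\nabla u$ is false in our class. Outside a disk, the data $u_0=(\ln L)^{-1/2}\min\{\ln(r/c_0),\ln L\}$, $u_1=0$ have bounded energy, yet the linear solution is static near the obstacle for a time comparable to $L$. So the nonlinearity need not be small in $L^2_t$. We use local energy norms only for time derivatives, whose better behaviour was exploited in \cite{Ku}. For $\nabla u$ we estimate differences in time. A logarithmic gain in the low frequency Dirichlet resolvent shows that the resulting nearly static sources radiate a bounded amount of energy.

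The quadratic terms must then be estimated with a loss of at most $(\ln T)^{1/2}$. We bound the incoming and outgoing derivatives of $u$ by $r^{-1/2}m_\pm(r\pm t)$ with $m_\pm\in L^2(\R)$, up to an acceptable remainder. The null condition pairs each of these with a derivative tangent to the corresponding cones, and that derivative is controlled by the energy flux.

The lower bound in \eqref{limit} follows by comparison with an approximate solution of John--H\"ormander type \cite{Ho}. For the upper bound we work slightly ahead of the first singularity of the asymptotic equation, at a point chosen by Sard's theorem. There a partial Legendre transform unfolds the singularity, in the spirit of Alinhac's geometric blowup but with no loss of derivatives. As in \cite{Ch}, a derivative of the vanishing Jacobian supplies a coercive term in the energy identity.

Section 2 collects preliminaries. Sections 3 and 4 contain the linear estimates, and Theorem \ref{thm1} is proved in Section 5. The two halves of Theorem \ref{thm2} are proved in Sections 6 and 7.

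\medskip\noindent\textbf{Notations:}
\begin{itemize}
\item $x=r(\cos\theta,\sin\theta)$, $L_\pm=\p_t\pm\p_r$, $\p_\perp=r^{-1}\Omega$, $\bar\p_\pm=(L_\pm,\p_\perp)$, $\omega^\pm=(1,\pm x/r)$.
\item $\p^{\le k}f$ is the collection of derivatives of orders $0,\dots,k$; likewise $Z^{\le k}f$.
\item $R$ ranges over $1,2,4,\dots$. We put $A_1=\cK\cap\{r<2\}$ and $A_R=\{R\le r<2R\}$ for $R\ge2$. The union of $A_R$ and its neighbours is $\tilde A_R$.
\item $\chi(r)$ is smooth, equal to $0$ for $r\le1/2$ and to $1$ for $r\ge1$.
\item $\hat f(\lambda)=\int e^{i\lambda t}f\,dt$. The operator $P_R$ multiplies $\hat f$ by $\varphi(R\lambda)$, where $\varphi\in C_0^\infty(-1,1)$ is even and equals $1$ on $[-1/2,1/2]$.
\item A step function is a nonnegative function on $\R$ that is constant on each $[k,k+1)$, $k\in\mathbb Z$.
\end{itemize}

\section{Preliminaries}

\subsection{Several known facts}

Outside a non-trapping obstacle, a Dirichlet wave with data supported in $\{r\le\rho\}$ satisfies
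\[
\|\p^{\le1}w(t)\|_{L^2(r\le\rho)}\le C_\rho(1+t)^{-1}\ln^{-2}(2+t)\|\p w(0)\|_{L^2};
\]
see \cite{Va,MeSj}, and \cite[Lemma 2.1]{HY} for the star-shaped case. This rate is integrable. Hence the forward solution with a compactly supported source $F\in L^2$ has Fourier transform $\mathsf R(\lambda)\hat F(\lambda)$, where $\mathsf R(\lambda)$ is the outgoing Dirichlet inverse of $-\Delta-\lambda^2$. Moreover, for real $\lambda\ne0$ and $f$ supported in $\{r\le\rho\}$,
\begin{equation}\label{cutres}
\|\mathsf R(\lambda)f\|_{H^1(r\le\rho)}+\|\lambda\mathsf R(\lambda)f\|_{L^2(r\le\rho)}\le C_\rho\|f\|_{L^2}.
\end{equation}
Let $\|f\|_B=\sum_RR^{1/2}\|f\|_{L^2(A_R)}$ and $\|f\|_{B^*}=\sup_RR^{-1/2}\|f\|_{L^2(A_R)}$. The free outgoing resolvent obeys the uniform Agmon--H\"ormander estimate \cite{AH,KPV}
\begin{equation}\label{AH}
\|\lambda\mathsf R_0(\lambda)f\|_{B^*}+\|\nabla\mathsf R_0(\lambda)f\|_{B^*}\ls\|f\|_B .
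\end{equation}
We use the standard Sobolev, Hardy and elliptic inequalities
\begin{align}
\|f\|_{L^\infty(A_R)}&\ls R^{-1/2}\|Z^{\le2}f\|_{L^2(\tilde A_R)},\label{Sob}\\
\|f/(r\ln(2+r))\|_{L^2(\cK)}&\ls\|\nabla f\|_{L^2(\cK)},\label{Hardy}\\
\|\nabla^2f\|_{L^2(A_R)}&\ls\|\Delta f\|_{L^2(\tilde A_R)}+R^{-1}\|\nabla f\|_{L^2(\tilde A_R)}\qquad(R\ge2),\label{ell1}\\
\|\p^{\le k}f(t)\|_{L^2(A_1)}&\ls\sum_{j<k}\|\p\p_t^jf(t)\|_{L^2(\tilde A_1)}+\|\p^{\le k-2}\Box f(t)\|_{L^2(\tilde A_1)}.\label{ell2}
\end{align}
In \eqref{Hardy} and \eqref{ell2}, $f$ vanishes on $\p\cK$.

Finally we use the classical local theory (see e.g.\ \cite{DH}). Compactly supported data of order $N+1$ with small $|\p u(0)|$ have a unique solution in the class of Theorem \ref{thm1}. It propagates at finite speed, and it continues as long as $|\p u|$ is small and $E_N[u]$ is bounded.

\subsection{Spacetime norms}

Fix $I=[t_1,t_2]$ and $T\ge\max\{|I|,3\}$. Put $\ell=\ln T$ and $\bar R=\min\{R,T\}$, so that $\sum_R\bar R/R\ls\ell$. In Sections 2--5 no constant depends on $I$, on $T$, or on the size of any support. A function on $I\times\cK$ that appears inside a norm is extended by zero in $t$, after all indicated derivatives have been taken. Write $\|f\|_R=\|f\|_{L^2(\R\times A_R)}$ and $\dd_hf(t)=f(t+h)-f(t)$, and define
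\begin{gather*}
\|f\|_{LE}=\sup_R\bar R^{-1/2}\|f\|_R,\qquad\|f\|_{LE^*}=\sum_R\bar R^{1/2}\|f\|_R,\\
\|f\|_\cD=\sup_t\|f(t)\|_{L^2}+\sup_{R,\,h>0}(h+R)^{-1/2}\|\dd_hf\|_R,\qquad\|f\|_\cS=\sup_RR^{5/4}\|1_{A_R}f\|_\cD,\\
\|\phi\|_\Fl=\sum_\pm\sup_q\|\bar\p_\pm\phi\|_{L^2(q\le r\mp t\le q+1)} .
\end{gather*}
Sources are measured in the sum space $\cY=LE^*+\cS$.

If $\gamma$ is $1$-Lipschitz, then multiplication by $1_{\{t<\gamma(x)\}}$ is bounded on $\cD$ and on $\cS$. Indeed, on $A_R$ its difference $\dd_h1_{\{t<\gamma\}}$ is supported in a time interval of length $h+4R$. In particular we may truncate to any time interval.

We say that $f$ is \emph{of type $(\alpha_R,\beta_R)$} if for each $R$ there is $g$ with $\|g\|_{L^2(\R)}\ls\alpha_R$ such that
\[
\|f(t)\|_{L^2(A_R)}\ls g(t)+\beta_R,\qquad\|\dd_hf\|_R\ls\alpha_R+\beta_R(h+R)^{1/2}\quad\text{for all }h>0 .
\]

\begin{lemma}\label{type}
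If $f$ is defined on $I\times\cK$ and is of type $(\alpha_R,\beta R^{-3/2})$, then $\|f\|_\cY\ls A:=\beta+\sum_R\bar R^{1/2}\alpha_R$.
\end{lemma}
\begin{proof}
For $R>T$ we have $\|f\|_R\ls\alpha_R+\beta R^{-3/2}T^{1/2}$, so this part is $O(A)$ in $LE^*$. For $R\le T$ put $k=R^{3/2}$ and $f_2(t)=k^{-1}\int_0^kf(t+h)dh$ on $A_R$. Then $\|f-f_2\|_R\ls\alpha_R+\beta R^{-3/4}$, which again sums to $O(A)$ in $LE^*$. Since $\alpha_R\le AR^{-1/2}$, we get $\|f_2(t)\|_{L^2(A_R)}\ls AR^{-5/4}$. Also $\|\dd_hf_2\|_R$ is at most $\|\dd_hf\|_R$, which we use for $h\ge k$, and at most $(h/k)\|\dd_kf\|_R$, which we use for $h\le k$. Both bounds are $O(AR^{-5/4}h^{1/2})$. Thus $\|1_If_2\|_\cS\ls A$.
\end{proof}

\subsection{Null conditions}

Let $\cQ(\phi,\psi)$ denote any constant bilinear form in $(\p\phi,\p\psi)$ whose symbol vanishes at $(\xi,\xi)$ for all null $\xi$. Applying $Z$ to such a form gives a sum of such forms. By \eqref{null}, $Q^{\alpha\beta\gamma}\p_\gamma\phi\,\p^2_{\alpha\beta}\psi$ is a sum of terms $\cQ(\phi,\p_\mu\psi)$; see \cite{Kl} or \cite[Section 2.3]{HY}. Since $\p\phi=\frac12\sum_\pm\omega^\pm L_\pm\phi+O(|\p_\perp\phi|)$,
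\begin{equation}\label{nullpw}
|\cQ(\phi,\psi)|\ls\sum_\pm|L_\pm\phi||\bar\p_\mp\psi|+|\p_\perp\phi||\p\psi| .
\end{equation}
In the same way, the contraction of $Q^{\alpha\beta\gamma}$ with $\p\phi,\p\psi,\p\psi$, in any order, is bounded by $|\p\psi|$ times the right side of \eqref{nullpw}.

Let $\varpi$ equal a constant $\varpi_R\ge0$ on each $A_R$, put $[\varpi]=\sum_R\bar R\varpi_R$, and let $m$ be a step function. By the Cauchy--Schwarz inequality,
\begin{equation}\label{pair}
\|\varpi^{1/2}m(r\pm t)\bar\p_\mp\psi\|_{LE^*}\le[\varpi]^{1/2}\|m\|_{L^2}\|\psi\|_\Fl,\qquad
\|\varpi f\|_{LE^*}\le[\varpi]\|f\|_{LE}.
\end{equation}
For $\varpi_R=1/R$ we have $[\varpi]\ls\ell$. We call $\phi$ \emph{$\delta$-tame} if on $I\times\cK$
\begin{equation}\label{tame}
|L_\pm\phi|\le\varpi^{1/2}n_\pm(r\pm t)+\varpi,\qquad|\p_\perp\phi|+|\p\phi|^2\le\varpi,
\end{equation}
where $[\varpi]\le\delta$ and the step functions $n_\pm$ have $L^2$ norm at most $1$. A sum of two $\delta$-tame functions is $8\delta$-tame.

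\section{Estimates of the linear initial boundary value problem}

\subsection{A resolvent estimate}

\begin{lemma}\label{res}
Let $\lambda\in\R\setminus\{0\}$. Let $f_1,f_2\in L^2(\cK)$ have compact support, with $f_2=0$ if $|\lambda|>1$. Put $v=\mathsf R(\lambda)(f_1+f_2)$ and
\[
\alpha=\|r^{9/8}f_2\|_{L^2},\qquad a=\|f_1\|_B+\frac{|\lambda|^{1/2}}{\ln(2+1/|\lambda|)}\,\alpha .
\]
Then $\|\lambda v\|_{B^*}\ls a$, and $\|\nabla v\|_{L^2(r\le\rho)}\ls\rho^{1/2}a+\alpha$ for $\rho\ge\max\{1,1/|\lambda|\}$.
\end{lemma}
\begin{proof}
We may take $\lambda>0$. Let $\beta=\|\lambda v\|_{B^*}$, which is finite. Multiply the equation by $\zeta^2\bar v$, where $\zeta$ is a cutoff at scale $\rho$ equal to $1$ for $r\le\rho$. By \eqref{Hardy},
$\|\nabla(\zeta v)\|^2\ls\rho\beta^2+\rho a\beta+\alpha\|\nabla(\zeta v)\|$. Hence
\begin{equation}\label{Cacc}
\|\nabla v\|_{L^2(r\le\rho)}\ls\rho^{1/2}(a+\beta)+\alpha,
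\end{equation}
and it remains to prove $\beta\ls a$.

Suppose first that $\lambda\ge\lambda_0$, for a fixed $\lambda_0>0$. Then $f=f_1+f_2$ has $\|f\|_B\ls a$. We have
\[
v=\chi\mathsf R_0f+\mathsf Rg,\qquad g=(1-\chi)f+[\Delta,\chi]\mathsf R_0f,\qquad\chi\mathsf Rg=\mathsf R_0(\chi g-[\Delta,\chi]\mathsf Rg).
\]
So $\beta\ls a$ follows from \eqref{cutres} and \eqref{AH}.

Now let $\lambda$ be small. Put $\Lambda=\ln(1/\lambda)$ and $d=\alpha+\|\nabla v\|_{L^2(r\le1/\lambda)}$. Then
\[
\chi v=\mathsf R_0(\chi f_1+g),\qquad g=\chi f_2-[\Delta,\chi]v,\qquad\|r^{9/8}g\|_{L^2}\ls d .
\]
The kernel of $\mathsf R_0$ is $k(\lambda|x-y|)$, where $k=\frac i4H_0^{(1)}$. It satisfies $|k(s)|\ls s^{-1/2}$, $|k'(s)|\ls s^{-1}+s^{-1/2}$, and $k(s)=-\frac1{2\pi}\ln s+O(1)$ for $s\le1$. In particular $|k(\lambda r)-\Lambda/2\pi|\ls\ln(2+r)$ for $r\ge1/2$. Since $\chi v$ vanishes at $x=0$, we obtain
\begin{equation}\label{mean}
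\Lambda\Big|\int g\,dx\Big|\ls\lambda^{-1/2}\|f_1\|_B+d .
\end{equation}
The bounds on $k$ and $k'$ also give, by scaling, for $|y|\le1/\lambda$,
\[
\|k(\lambda|\cdot|)\|_{B^*}\ls\lambda^{-1/2},\qquad\|k(\lambda|\cdot-y|)-k(\lambda|\cdot|)\|_{B^*}\ls\lambda^{-1/2}(\lambda|y|)^{1/16}.
\]
Now $\int r^{1/16}|g|\,dx\ls d$. The part of $g$ in $\{r\ge1/\lambda\}$ is $O(\lambda^{5/8}d)$ in $B$ and $O(\lambda^{1/8}d)$ in $L^1$. Therefore
\[
\|\lambda\mathsf R_0g\|_{B^*}\ls\lambda^{1/2}\Big|\int g\,dx\Big|+\lambda^{9/16}d .
\]
Combining this with \eqref{AH}, \eqref{mean}, the bound $\|(1-\chi)v\|_{L^2}\ls d$ and \eqref{Cacc}, we get
$\beta\ls\|f_1\|_B+\lambda^{1/2}\Lambda^{-1}d\ls a+\beta/\Lambda$. The last term is absorbed when $\lambda\le\lambda_0$ and $\lambda_0$ is small.
\end{proof}

\subsection{Energy, flux and local energy}

\begin{proposition}\label{flat}
Let $\phi$ be a compactly supported finite energy solution of $\Box\phi=F$ on $I\times\cK$ that vanishes on $\p\cK$. Then
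\[
\|\p\phi\|_\cD+\|\p_t\phi\|_{LE}+\|\phi\|_\Fl\ls\|\p\phi(t_1)\|_{L^2}+\|F\|_\cY .
\]
\end{proposition}
\begin{proof}
\emph{Step 1.} First let $\phi$ be the forward solution on $\R\times\cK$ with a compactly supported source
\begin{equation}\label{basic}
F=F_1+F_2,\qquad\sum_RR^{1/2}\|F_1\|_R+\|F_2\|_\cS\le1 .
\end{equation}
Put $f_2=\sum_R1_{A_R}P_RF_2$ and $f_1=F-f_2$. Then $\hat f_2$ is supported where $|\lambda|\le1$ and $|\lambda|r\le2$. Let $a(\lambda),\alpha(\lambda)$ be the quantities of Lemma \ref{res} for $\hat f_1,\hat f_2$. Averaging $|e^{ih'\lambda}-1|^2$ over $0<h'<h$ gives
\[
\int_{|\lambda|\ge1/(2h)}\|\hat F_2\|^2_{L^2(A_R)}d\lambda\ls R^{-5/2}(h+R).
\]
Consequently
\begin{equation}\label{f12}
\sum_RR^{1/2}\|f_1\|_R+\sup_t\|r^{9/8}f_2(t)\|_{L^2}\ls1,\qquad\int_{|\lambda|\ge1/h}\alpha^2d\lambda\ls h,\qquad\int a^2d\lambda\ls\sum_{j\ge1}j^{-2}.
\end{equation}
By Lemma \ref{res} and Plancherel's theorem, $\|\p_t\phi\|_R\ls R^{1/2}$ and
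\[
\|\dd_h\nabla\phi\|_R^2\ls\int\min\{1,h|\lambda|\}^2\big((R+|\lambda|^{-1})a^2+\alpha^2\big)d\lambda\ls h+R .
\]
Green's formula and the radiation condition give $|\lambda\operatorname{Im}\langle\hat F,\hat\phi\rangle|=\lim_{\rho\to\infty}\int_{r=\rho}|\lambda\hat\phi|^2\ls a^2$. Hence $|\iint F\p_t\phi|\ls1$.

\emph{Step 2.} Let $\gamma$ be $1$-Lipschitz. Replacing $F$ by $1_{\{t<\gamma\}}F$ preserves \eqref{basic} up to a constant and does not change $\phi$ on $\{t<\gamma\}$. Thus $|\iint_{t<\gamma}F\p_t\phi|\ls1$. This integral is the energy flux through $\{t=\gamma\}$. Taking $\gamma$ constant and $\gamma=q\pm r$, we bound the energy and $\|\phi\|_\Fl$. The energy also bounds the terms $R>T$ of the $LE$ norm. This proves the estimate in the setting \eqref{basic}.

\emph{Step 3.} Let $\Box\phi=0$, and let $\vartheta\in C_0^\infty(\R)$ equal $1$ near $0$. We have $\|\phi(t)\|\le\|\phi(t_1)\|+|t-t_1|\|\p\phi(t_1)\|$. So, for all large $k$, the function $\Box(\vartheta(t/k)\phi)$ is $O(k^{-1}\|\p\phi(t_1)\|)$ in $L^2_x$, and it is supported where $|t|+r\ls k$. Steps 1 and 2 therefore apply to $\vartheta(t/k)\phi$, which equals $\phi$ on $I$.

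Sources in $L^1_tL^2_x$ are now covered by Duhamel's formula and Minkowski's inequality. Finally, the part $R>T$ of an $LE^*$ source lies in $L^1_tL^2_x$, and the rest of a source in $\cY$ is as in \eqref{basic}.
\end{proof}

\subsection{Pointwise estimates}

\begin{proposition}\label{max}
Let $\phi$ be compactly supported in $I\times\{r\ge1/2\}$, and suppose
\[
\sum_{j\le4}\big(\|\p\Omega^j\phi(t_1)\|_{L^2}+\|\Box\Omega^j\phi\|_\cY\big)\le1 .
\]
Then there are $m_\pm$ and $c_R$, with $\|m_\pm\|_{L^2(\R)}\ls1$ and $\sum_Rc_R\bar R/R\ls\ell^{1/2}$, such that on $I\times A_R$, $R\ge2$,
\[
|L_\pm\phi|\le r^{-1/2}m_\pm(r\pm t)+c_R/R,\qquad|\p_\perp\phi|\le c_R/R .
\]
\end{proposition}
\begin{proof}
Regard $\phi$ as a Dirichlet wave outside the disk $\{r\le c_0\}$. That problem commutes with the invertible operator $(1+\Omega)^4$. The conclusion is stable under sums, integrals and truncation in time. By Step 3 above, we may therefore assume that $\phi$ is a forward solution outside the disk and that $(1+\Omega)^4\Box\phi$ satisfies \eqref{basic}.

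Decompose $\Box\phi=f_1+f_2$ as in Step 1, with $a,\alpha$ now referring to $(1+\Omega)^4\hat f_j$. Write $|\cdot|_2$ for the norm of $H^2(\mathbb S^1)$. Put
\[
c_R^0=R^{1/2}\int\frac{a(\lambda)\,d\lambda}{1+R|\lambda|}\ls\sum_{j\in\mathbb Z}2^{-|j|/2}\|a\|_{L^2(R|\lambda|\approx2^j)} .
\]
Then $\sum_R(c_R^0)^2\ls1$. We prove the result with $c_R=C(c_R^0+(\ln R)^{-1/2})$, which has the required sum.

\emph{The part $(1-P_R)\phi$.} Let $\psi=r^{1/2}\hat\phi$ and $\beta_\pm=e^{\pm i\lambda r}(\p_r\mp i\lambda)\psi$. Then
\[
\p_r\beta_\pm=-e^{\pm i\lambda r}\big(r^{1/2}(\hat f_1+\hat f_2)+r^{-2}(\tfrac14+\Omega^2)\psi\big).
\]
Integrate this from $r$ to $\infty$, using Lemma \ref{res}, the support of $\hat f_2$, and $|\lambda|^{5/8}\alpha\ls a$. For $r\ge1$ and $|\lambda|r\ge1/2$ we obtain, in $H^2(\mathbb S^1)$,
\begin{equation}\label{beta}
\beta_\pm(r)=\beta_\pm(\infty)+\int_r^\infty e^{\pm i\lambda s}s^{1/2}\hat f_1\,ds+O\Big(\frac a{|\lambda|r}\Big).
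\end{equation}
Lemma \ref{res} on large annuli gives $|\beta_\pm(\infty)|_2\ls a$. Hence in this range
\begin{equation}\label{psi}
|\lambda\psi|_2+|\p_r\psi|_2\ls a .
\end{equation}
This already gives $|\p_\perp(1-P_R)\phi|\ls c^0_R/R$ on $A_R$.

Next, $r^{1/2}\widehat{L_\pm\phi}=\pm(e^{\mp i\lambda r}\beta_\pm-\psi/2r)$. The term $\psi/2r$ and the error in \eqref{beta} contribute $O(c_R^0/R)$ to $L_\pm(1-P_R)\phi$. Let $B_\pm$ be the inverse Fourier transform of $\beta_\pm(\infty)$. The inverse transform of the first two terms of \eqref{beta} is bounded, uniformly in $r$ and $\theta$, by
\[
g_\pm(q)=C|B_\pm(q)|_2+C\int_1^\infty s^{1/2}|f_1(q\mp s,s)|_2\,ds .
\]
By \eqref{f12}, $\|g_\pm\|_{L^2}\ls1$. The operators $1-P_R$ are dominated by the Hardy--Littlewood maximal operator $\mathcal M$. So these terms contribute $O(r^{-1/2}\mathcal Mg_\pm(t\pm r))$, and this defines $m_\pm$.

\emph{The part $P_R\phi$.} Let $|\lambda|\le1/R$. The interior elliptic estimate gives
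\[
\sup_{A_R}|\lambda\hat\phi|\ls R^{-1}\|\lambda\hat\phi\|_{L^2(\tilde A_R)}+|\lambda|R\|\Delta\hat\phi\|_{L^2(\tilde A_R)}\ls R^{-1/2}a+|\lambda|R^{-1/8}\alpha\ls R^{-1/2}a .
\]
Hence $|\p_tP_R\phi|\ls c^0_R/R$ on $A_R$.

To estimate $\nabla P_R\phi$, let $\zeta$ be a cutoff at scale $1/|\lambda|$ equal to $1$ for $|\lambda|r\le2$. Then
\[
-\Delta(\zeta\hat\phi)=\hat f_2+g,\qquad g=\zeta\hat f_1+\lambda^2\zeta\hat\phi-[\Delta,\zeta]\hat\phi,\qquad\int s^{1/2}|g|_2\,ds\ls a,
\]
by Lemma \ref{res} and \eqref{psi}. For an angular mode $n\ne0$ the Dirichlet Green function is
\[
G_n(r,s)=\frac1{2|n|}\Big(\min\Big\{\frac rs,\frac sr\Big\}^{|n|}-\Big(\frac{c_0^2}{rs}\Big)^{|n|}\Big),\qquad r|\p_rG_n|+|nG_n|\ls\min\Big\{\frac rs,\frac sr\Big\}.
\]
So $g$ contributes $O(r^{-1/2}a)$ to the gradient of the nonradial part of $\hat\phi$, and $O(c_R^0/R)$ after integration in $\lambda$. We estimate the contribution of $f_2$ at fixed time by \eqref{f12}; it is $O(R^{-9/8})$.

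For the radial part $\bar\phi$, put $c(t,r)=r\p_rP_R\bar\phi$. Integrating the equation in $r$ gives, in the same way,
\[
|c(t,r)-c(t,r')|\ls c_R^0+(r')^{-1/8}\qquad(1\le r'\le r\le2R).
\]
Average over $1\le r'\le R$ with respect to $dr'/r'$. The average of $|c(t,r')|$ is at most $C(\ln R)^{-1/2}\|\nabla P_R\phi(t)\|_{L^2}\ls(\ln R)^{-1/2}$. Thus $|c|\ls c_R$ on $A_R$.
\end{proof}

\section{Energy estimates with variable coefficients}

The next lemma combines Alinhac's ghost weight \cite{A1}, used for both families of cones, with a Morawetz multiplier as in \cite{St,MS}. Let $\Box_u=\Box-h^{\alpha\beta}\p^2_{\alpha\beta}$, where $h^{\alpha\beta}=Q^{\alpha\beta}(\p u)$.

\begin{lemma}\label{curved}
Suppose $u$ has the regularity in Theorem \ref{thm1}, and $u$ and each $\p_\alpha u$ are $\delta$-tame with $\delta$ small. If $w$ has compact support and finite energy and vanishes on $\p\cK$, then
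\[
\sup_t\|\p w\|_{L^2}+\|\p w\|_{LE}+\|w\|_\Fl\ls\|\p w(t_1)\|_{L^2}+\|\Box_uw\|_{LE^*}+\|w\|_{LE}+\sup_t\|w\|_{L^2}.
\]
\end{lemma}
\begin{proof}
Call the left side $A$ and the right side $B$. By approximating the data and the source, we may assume $w\in C^2$. For any symmetric $g^{\alpha\beta}$ and any vector field $X$,
\begin{equation}\label{ident}
\begin{gathered}
g^{\alpha\beta}\p^2_{\alpha\beta}w\,Xw=\p_\alpha J^\alpha-K,\\
J^\alpha=\big(g^{\alpha\beta}X^\gamma-\tfrac12X^\alpha g^{\beta\gamma}\big)\p_\beta w\p_\gamma w,\qquad
K=\p_\alpha\big(g^{\alpha\beta}X^\gamma-\tfrac12X^\alpha g^{\beta\gamma}\big)\p_\beta w\p_\gamma w .
\end{gathered}
\end{equation}
We apply this to $\Box_u$ with bounded fields $X$. By the null condition and \eqref{tame}, the terms of $K$ in which $h$ is differentiated are bounded by
\[
C\Big(\sum_\pm\varpi^{1/2}n_\pm(r\pm t)|\bar\p_\mp w|+\varpi|\p w|\Big)|\p w| .
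\]
By \eqref{pair} their integral is $O(\delta^{1/2}A^2)$.

First take $X=\rho(\pm r-t)\p_t$. Here $1\le\rho\le3$, and $\rho'\ge0$ is bounded, supported in an interval of length $3$, and at least $1$ on a given unit interval. There is no term on $\p\cK$. The flat part gives the energy and $\frac12\iint\rho'|\bar\p_\pm w|^2$. By the null condition, the terms containing $h\rho'$ are bounded by
\[
C\rho'\big(\varpi^{1/2}|\bar\p_\pm w||\p w|+(\varpi^{1/2}n_\pm(r\pm t)+\varpi)|\p w|^2\big).
\]
On the strip $\{\rho'\ne0\}$ we have $\int\sup_x\varpi\,dt\ls\delta$ and $\int\sup_xn_\pm(r\pm t)^2dt\ls1$. Hence
\begin{equation}\label{ghost}
\sup_t\|\p w\|_{L^2}^2+\|w\|_\Fl^2\ls B^2+AB+\delta^{1/2}A^2 .
\end{equation}

Next take $X=X_0/(r+R)$ with $R\ge R_0$. By \eqref{field}, if $R_0$ is large and $c'>0$ is small, then $\p_iX^j\xi_i\xi_j\ge\vartheta|\xi|^2$ with $\vartheta=c'R/(r+R)^2$. Multiply the equation by $Xw+kw$, where $k=\frac12(\operatorname{div}X-\vartheta)$. The flat bulk term is
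\[
\p_iX^j\p_iw\p_jw+\tfrac12\vartheta(|\p_tw|^2-|\nabla w|^2)-\tfrac12(\Delta k)w^2\ \ge\ \tfrac12\vartheta|\p w|^2-Cr^{-3}w^2 .
\]
The term on $\p\cK$ is $\frac12(1+O(|h|))(X\cdot n)|\p_nw|^2\ge0$. The terms containing $h$ that have not yet been estimated are bounded by $C\varpi^{1/2}r^{-1}(|\p w|+|w|)|\p w|$, and $\sum_R\varpi_R^{1/2}\bar R/R\ls\delta^{1/2}$. Therefore
\[
R^{-1}\|\p w\|^2_{L^2(I\times\{r\le2R\})}\ls\sup_t\|\p w\|^2_{L^2}+B^2+AB+\delta^{1/2}A^2 .
\]
The terms $R>T$ of the $LE$ norm are bounded by the energy. Together with \eqref{ghost}, this gives $A\ls B$.
\end{proof}

\section{Nonlinear estimates and proof of Theorem \ref{thm1}}

\subsection{Bootstrap assumption}

We prove a stability statement that will also be used in Section 6. Fix $N\ge12$. Let $U$ be either zero, or a smooth function supported in $\{t/2\le r\le2t\}$ with $t_1\ge2$. Assume that $Z^aU$ is $\delta$-tame on $I$ for $|a|\le N+2$. Put $\mathcal U=\Box U-Q(\p U,\p^2U)$, $v=u-U$, and
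\begin{gather*}
\cR=\sum_{|a|\le N+1}\big(\|Z^a\mathcal U\|_{LE^*}+\sup_t\|Z^a\mathcal U\|_{L^2}\big),\\
\|v\|_I=\sum_{|a|\le N}\big(\|\p^{\le1}\p Z^av\|_\cD+\|\p^{\le1}\p_tZ^av\|_{LE}+\|\p^{\le1}Z^av\|_\Fl\big).
\end{gather*}

\begin{proposition}\label{stab}
There are $\delta,\delta_1,C_0>0$, depending only on $\cO,Q,N$, with the following property. Let $u[t_1]$ be data of order $N+1$ with $\ell^{1/2}(E_N[v](t_1)+\cR)\le\delta_1$. Then the solution $u$ exists on $I$, and
\[
\|v\|_I\le C_0\big(E_N[v](t_1)+\cR\big).
\]
\end{proposition}

We may assume that the data have compact support. Indeed, multiply them by $1-\chi(k^{-1}\ln r)$. By \eqref{Hardy} the new data converge in $\|\cdot\|_{(N+1)}$ as $k\to\infty$, and by finite propagation speed the solutions are eventually independent of $k$ on every compact set.

The quantity $\|v\|_{[t_1,t]}$ is continuous in $t$, and it is $O(E_N[v](t_1))$ at $t=t_1$. So it suffices to prove the estimate for a solution on $I$ that satisfies
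\begin{equation}\label{BA}
\ell^{1/2}\cX\le\delta,\qquad\cX:=\|v\|_I+\cR .
\end{equation}
Implicit constants below do not depend on $\delta$. Write $\Box v=F=F^v+F^U$, where $F^v=Q(\p v,\p^2v)$. The quantity
\[
\cN=\sum_{|a|\le N}\|Z^aF\|_\cY+\sum_{|a|<N}\|\p_tZ^aF\|_{LE^*}+\sum_{|a|\le N}\|\Box_u\p_tZ^av\|_{LE^*}
\]
is finite. In each product below, \eqref{Sob} is applied to all factors involving $v$ except the one with the most derivatives.

\subsection{Estimates of the nonlinearity}

\begin{lemma}\label{FU}
The contribution of $F^U$ to $\cN$ is $O(\cR+\delta^{1/2}\cX)$. So are $\|Z^aF^U\|_{LE^*}$ and $\|Z^aF^U\|_\cD$ for $|a|\le N$. In the last sum in $\cN$, the contribution of $F^U$ means
\[
\p_tZ^aF^U-\big(Q^{\alpha\beta}(\p u)-Q^{\alpha\beta}(\p v)\big)\p^2_{\alpha\beta}\p_tZ^av .
\]
\end{lemma}
\begin{proof}
Apart from derivatives of $\mathcal U$, every term contains a factor $\p Z^bU$ with $|b|\le N+2$ and a factor $\p\psi$ with $\psi=\p^{\le1}Z^cv$, $|c|\le N$. The support of $U$ meets $A_R$ for a time $O(\bar R)$, so $\|1_{\operatorname{supp}U}\p\psi\|_{LE}\ls\cX$.

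The quadratic terms are null forms. They are $O(\delta^{1/2}\cX)$ in $LE^*$ by \eqref{nullpw}--\eqref{tame}. The other terms are bounded by sums of $\varpi^{1/2}(\varpi^{1/2}+\cX r^{-1/2})|\p\psi|$ on $\operatorname{supp}U$, which are $O((\delta+\ell\cX^2)\cX)$ in $LE^*$. The $L^\infty_tL^2_x$ bound follows from $|\p Z^bU|\le\delta^{1/2}$. Finally, $LE^*\cap L^\infty_tL^2_x\subset\cD$.
\end{proof}

\begin{lemma}\label{pw}
Put $M=\cX+\cN$. There are step functions $m_\pm$, numbers $c_R$ and functions $g_R(t)$ with
\[
\|m_\pm\|_{L^2}\ls M,\qquad\sum_Rc_R\bar R/R\ls\ell^{1/2}M,\qquad\|g_R\|_{L^2}\ls\bar R^{1/2}\cX,
\]
such that for $|b|\le N-5$, on $I\times A_R$,
\begin{equation}\label{P1}
|L_\pm Z^bv|\le r^{-1/2}m_\pm(r\pm t)+c_R/R,\qquad|\p_\perp Z^bv|\le c_R/R .
\end{equation}
If $Z^b$ contains $\p_t$, then \eqref{P1} also holds with $R^{-3/2}g_R(t)$ in place of $c_R/R$.
\end{lemma}
\begin{proof}
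Take $g_R=C\|\p_tZ^{\le N}v(t)\|_{L^2(\tilde A_R)}$ and $c_1=C\cX$. Then \eqref{Sob} settles the case $R=1$.

For $|a|\le N$ we have $\Box(\chi Z^av)=\chi Z^aF-[\Delta,\chi]Z^av$, and the commutator is $O(\cX)$ in $\cS$. So Proposition \ref{max} applies to $\chi\p^{\le1}Z^bv$, with size $O(M)$. The inequality $|f(r)|\le\int_r^{r+1}(|f|+|\p_rf|)$ allows us to replace $m_\pm$ by step functions. This proves \eqref{P1}.

If $Z^b$ contains $\p_t$, put $w=\chi\p^{\le1}Z^bv$. Then $\|\Omega^{\le1}\Box w\|_{LE^*}+\|\Omega^{\le3}w\|_{LE}\ls M$, and
\[
L_\mp L_\pm(r^{1/2}w)=r^{1/2}\Box w+r^{-3/2}(\tfrac14+\Omega^2)w .
\]
Integrate this in $H^1(\mathbb S^1)$ along the lines $r\pm t=q$. Each line meets $I\times A_R$ in a segment of length $O(\bar R)$. Hence $|L_\pm(r^{1/2}w)|$ is bounded by a function of $r\pm t$ with $L^2$ norm $O(M)$. By \eqref{Sob}, $r^{-1}|\Omega^{\le1}w|\le R^{-3/2}g_R$. We pass to step functions as before.
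\end{proof}

Lemma \ref{pw}, \eqref{nullpw} and \eqref{pair} give, for $|b|\le N-5$,
\begin{align}
\|\cQ(Z^bv,\psi)\|_{LE^*}&\ls\ell^{1/2}M\big(\|\psi\|_\Fl+\|\p\psi\|_{LE}\big),\label{N1}\\
\|\cQ(Z^bv,\psi)\|_{LE^*}&\ls\ell^{1/2}M\big(\|\psi\|_\Fl+\sup_t\|\p\psi\|_{L^2}\big)\qquad\text{if $Z^b$ contains $\p_t$}.\label{N2}
\end{align}
These bounds hold for the right side of \eqref{nullpw} as well.

\begin{lemma}\label{source}
Under \eqref{BA} with $\delta$ small, $\cN\ls\cR+\delta^{1/2}\cX$.
\end{lemma}
\begin{proof}
\emph{Terms containing a time derivative.} Consider the contribution of $F^v$ to the last two sums in $\cN$. Its quadratic terms have the form $\cQ(\phi,\psi)$ with $\phi=\p_tZ^bv$ and $\psi=\p^{\le1}Z^cv$. Here $|b|,|c|\le N$, and at most $N+2$ vector fields occur in all. If $\phi$ carries at most $N-5$ fields, use \eqref{N2}. Otherwise $\psi$ carries at most $6$, and we use \eqref{N1} with the roles exchanged. Either way the bound is $O(\ell^{1/2}M\cX)$.

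Each term of higher degree has a factor $\p\p_tZ^bv$, which lies in $LE$. Its norm $\|\cdot\|_R$ is therefore $O(\cX^3\bar R^{1/2}/R)$, and its $LE^*$ norm is $O(\ell\cX^3)$.

\emph{Second derivatives.} Put $\mathbf p=\p Z^{\le N}v$ and $\mathbf q=\p^2Z^{\le N}v$. A term $f$ of degree $k\ge2$ in $Z^aF^v$, $|a|\le N$, is linear in $\mathbf q$. With the norms on the right taken in $L^2(\tilde A_R)$,
\begin{equation}\label{prod}
\begin{split}
\|f(t)\|_{L^2(A_R)}&\ls(\cX R^{-1/2})^{k-1}\|\mathbf q(t)\|,\\
\|\dd_hf(t)\|_{L^2(A_R)}&\ls(\cX R^{-1/2})^{k-1}\big(\|\dd_h\mathbf q(t)\|+\cX^{-1}\|\dd_h\mathbf p(t)\|\,\|\mathbf q(t)\|\big).
\end{split}
\end{equation}
Recall that $\|\mathbf p\|_\cD\ls\cX$. So if $\mathbf q$ is of type $(\alpha_R,\beta_R)$, with neighbouring entries comparable, then $f$ is of type $(\cX R^{-1/2})^{k-1}(\alpha_R,\beta_R)$.

Initially $\mathbf q$ is of type $(0,\cX)$. The functions $\p\p_tZ^av$ and $Z^aF^U$ are of type $(\cX\bar R^{1/2},0)$. Apply \eqref{ell1} to $Z^av$ and its time differences, using $\Delta Z^av=\p_t^2Z^av-Z^aF$. This shows that $\mathbf q$ is of type $(\cX\bar R^{1/2},\cX R^{-1/2})$. Repeating the argument once,
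\begin{equation}\label{qtype}
\mathbf q\text{ is of type }(\cX\bar R^{1/2},\cX R^{-1}).
\end{equation}
By Lemma \ref{type}, all terms of degree at least three are now $O(\ell\cX^3)$ in $\cY$.

\emph{The terms $\cQ(Z^bv,\p Z^cv)$ with $|b|+|c|\le N$ and $|b|\le N-5$.} On $A_R$, let $\varrho$ be obtained from $\p Z^bv$ by truncating each of its components $L_+,L_-,\p_\perp$ to $[-c_R/R,c_R/R]$. By \eqref{P1} and \eqref{pair}, the part of the null form coming from $\p Z^bv-\varrho$ is $O(\ell^{1/2}M\cX)$ in $LE^*$. Truncation is $1$-Lipschitz, so
\[
|\varrho|\ls\min\{c_R/R,\ \cX R^{-1/2}\},\qquad|\dd_h\varrho|\ls\min\{c_R/R,\ R^{-1/2}\|\dd_h\mathbf p(t)\|_{L^2(\tilde A_R)}\}.
\]
By \eqref{qtype}, $\varrho\,\mathbf q$ is of type $(\cX\bar R^{1/2}c_R/R,\ \cX^2R^{-3/2})$. Hence it is $O(\ell^{1/2}M\cX)$ in $\cY$.

\emph{The same terms with $|b|>N-5$.} Now $|c|\le4$. For $\phi=Z^cv$ and $\omega^0=(0,x/r)$, polar coordinates give
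\[
\p^2_{\mu\nu}\phi=\tfrac12\sum_\pm\omega^\pm_\mu\omega^\pm_\nu L_\pm\p_t\phi-\omega^0_\mu\omega^0_\nu\Box\phi+r^{-1}C_{\mu\nu}(\theta)\,\p\Omega^{\le1}\phi
\]
with smooth coefficients $C_{\mu\nu}$. Insert this in the null form. The first part is bounded by $C\sum_\pm|L_\pm\p_t\phi||\bar\p_\mp Z^bv|$, so \eqref{N2} applies. The second part gives $\p Z^bv\,Z^cF^v$, which has degree at least three, and $\p Z^bv\,Z^cF^U$, which is $O(\cX^2)$ in $LE^*$ by Lemma \ref{FU} and \eqref{Sob}. The third part is of type $(0,\cX^2R^{-3/2})$.

Altogether
\[
\cN\ls\cR+\delta^{1/2}\cX+\ell\cX^3+\ell^{1/2}\cX(\cX+\cN),
\]
and \eqref{BA} gives the lemma.
\end{proof}

\subsection{Closing the bootstrap}

\begin{proof}[Proof of Proposition \ref{stab}]
By Lemma \ref{source}, $M\ls\cX$. By \eqref{P1} and \eqref{Sob}, $v$ and $\p v$ are $C\delta$-tame, with $\varpi_R=C(\cX^2+c_R)/R$. So $u$ and $\p u$ are $C\delta$-tame, and Lemma \ref{curved} applies. Put
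\[
A=E_N[v](t_1)+\cR+\delta^{1/2}\cX .
\]
Then $\cN\ls A$. Also $\|Z^{\le N}F\|_\cD\ls A$, by \eqref{prod} and Lemma \ref{FU}.

For $j\le N$, apply Proposition \ref{flat} to $\p_t^jv$, and then Lemma \ref{curved} to $\p_t^{j+1}v$. The first estimate controls the lower order terms in the second. Now use \eqref{ell2} for $v$, for its time differences, and for $\p_tv$. This gives
\begin{equation}\label{local}
\|1_{A_1}\p^{\le N+2}v\|_\cD+\|\p^{\le N+1}\p_tv\|_{L^2(I\times A_1)}\ls A .
\end{equation}
For $|a|\le N$ it follows that $\|[\Delta,\chi]Z^av\|_\cS+\|[\Box_u,\chi]\p_tZ^av\|_{LE^*}\ls A$. Apply Proposition \ref{flat} to $\chi Z^av$, and then Lemma \ref{curved} to $\chi\p_tZ^av$. Use \eqref{ell1} to bound $\|\nabla^2Z^av\|_\cD$. A strip $\{q\le r\mp t\le q+1\}$ meets $\{r\le3\}$ only for a bounded time, so there the flux is bounded by the energy. We have now bounded every term of $\|v\|_I$ by $CA$, except $\|\nabla Z^av\|_\Fl$.

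For this last term, let $\phi=Z^av$ and restrict it to a cone: $\phi^*(x)=\phi(\pm(r-q),x)$. Then $|\nabla\phi^*|=|\bar\p_\pm\phi|$, and
\[
\Delta\phi^*=2L_\pm\p_t\phi\pm r^{-1}\p_t\phi-\Box\phi,\qquad|\bar\p_\pm\nabla\phi|\ls|\nabla^2\phi^*|+|\bar\p_\pm\p_t\phi|+r^{-1}|\p_t\phi| .
\]
Apply the interior elliptic estimate on the annulus $\{r>2:\pm(r-q)\in I\}$, omitting the points within distance $1$ of its boundary, and integrate over a unit interval of $q$. The omitted points lie in time intervals of bounded total length, so they are controlled by the energy. In $L^2$ of the strip, $r^{-1}\p_t\phi$ is bounded by the energy, $Z^aF^U$ is $O(A)$, and $Z^aF^v$ is $O(\ell^{1/2}\cX^2)$ by \eqref{prod}. Thus $\|\nabla\phi\|_\Fl\ls A$.

We have shown $\|v\|_I\ls A$. For small $\delta$ the term $\delta^{1/2}\cX$ is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The equation gives $E_N[u](0)\ls\ve$. Apply Proposition \ref{stab} with $U=0$, $T=e^{\kappa/\ve^2}$ and $I=[0,T]$. Its hypothesis holds for small $\kappa$, because $\ell^{1/2}\ve=\kappa^{1/2}$.
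\end{proof}

\section{The lower bound of the lifespan}

In this section the data may be posed at any fixed time. We assume only that they are of order $17$, that they are $O(\ve)$ in $\|\cdot\|_{(17)}$, and that after division by $\ve$ they converge in energy to the data of a linear wave $w\ne0$. As before, $G\not\equiv0$.

By Theorem \ref{thm1} with $N=16$, we have $\|u[t]\|_{(16)}\ls\ve$ and $\|\Box u(t)\|_{L^2}\ls\ve^2$. Hence $\ve^{-1}u[t]\to w[t]$ in energy for each fixed $t$, and $\sup_t\|w[t]\|_{(16)}<\infty$. On $\{r>1\}$ the norm $\|\cdot\|_{(k)}$ is equivalent to the $H^k(dr\,d\theta)$ norm of $r^{1/2}(\nabla u_0,u_1)$. So these norms interpolate in the usual way, and \eqref{rad} gives
\begin{equation}\label{Fbound}
\|\cF\|_{H^{16}}\ls\limsup_{\ve\to0}\ve^{-1}\|(u_0^\ve,u_1^\ve)\|_{(17)} .
\end{equation}
The function $H=-\frac12G\p_\sigma(\cF^2)$ tends to zero at infinity and has integral zero in $\sigma$. It is not identically zero, since $\cF\ne0$ and $G$ has finitely many zeros. Hence $0<\tau_0<\infty$.

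For $\tau<\tau_0$, the equation $z_\tau+\frac12Gz^2z_\sigma=0$ with initial value $\cF$ has a $C^{14}$ solution $z^0$, given by
\begin{equation}\label{char}
z^0\big(\tau,\sigma+\tfrac12\tau G(\theta)\cF(\sigma,\theta)^2,\theta\big)=\cF(\sigma,\theta).
\end{equation}
Near the light cone we use the notation
\[
s=\tfrac12(t+r),\quad\sigma=r-t,\quad\tau=\ve^2\ln s,\quad\nu=\ve s^{-1/2},\quad D=(D_1,D_2)=(\p_s,s^{-1}\p_\theta).
\]

\begin{proposition}\label{lower}
Let $0<\tau_*<\tau_0$, $s_*=e^{\tau_*/\ve^2}$ and $M>0$. For small $\ve$ the solution exists for $t\le2s_*$. As $\ve\to0$,
\begin{equation}\label{A1}
\p_{s,\sigma,\theta}^{\le10}(\nu^{-1}\p_\sigma u-z^0)\to0\quad\text{uniformly for }1/\ve\le s\le s_*+1,\ |\sigma|\le M,
\end{equation}
and
\begin{equation}\label{A2}
b(s):=\frac1s+\sup_{|s'-s|\le1,\,|\sigma|\le M,\,\theta}\big|\p_{s,\sigma,\theta}^{\le10}(\nu^{-1}Du)(s',\sigma,\theta)\big|\to0\quad\text{in }(L^2\cap L^\infty)(1/\ve,s_*).
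\end{equation}
\end{proposition}
\begin{proof}
Given a small $\eta>0$, choose $\Phi\in C_0^\infty(\R\times\mathbb S^1)$ with $\|\Phi_\sigma-\cF\|_{H^{16}}\le\eta$. This is possible because $\p_\sigma C_0^\infty$ is dense in $H^{16}$. Below, constants $C_\eta$ may depend on $\Phi$; other constants do not.

By characteristics, $V_\tau+\frac16GV_\sigma^3=0$, $V|_{\tau=0}=\Phi$, has a smooth compactly supported solution for $\tau\le(\tau_*+\tau_0)/2$. Its derivative $V_\sigma$ is given by \eqref{char} with $\Phi_\sigma$ in place of $\cF$. The characteristic map and its inverse differ from the identity by functions bounded in $C^{14}$, uniformly in $\eta$. By Sobolev's inequality on unit intervals, $|\p_{\sigma,\theta}^{\le14}V_\sigma|\ls n(\sigma)$ for a step function $n$ with $\|n\|_{L^2}\le1$.

Set $U=\ve r^{-1/2}V(\ve^2\ln t,r-t,\theta)$ for $t_0\le t\le2s_*$, where $t_0$ is large depending on $\eta$. Since $-2V_{\tau\sigma}=GV_\sigma^2V_{\sigma\sigma}$, the terms of order $r^{-3/2}$ in $\mathcal U$ cancel. The quadratic terms are $O(r^{-2})$ by \eqref{null}. Thus for $|a|\le14$,
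\[
|L_-Z^aU|\le C\ve r^{-1/2}n(r-t)+C_\eta\ve r^{-3/2},\qquad|\bar\p_+Z^aU|\le C_\eta\ve r^{-3/2},\qquad|Z^a\mathcal U|\le C_\eta\ve r^{-2}.
\]
With $N=12$ and $T=2s_*$, this gives $\cR\le C_\eta\ve t_0^{-1/2}$. On an interval $[t',t'']$, the functions $Z^aU$ satisfy \eqref{tame} with
\[
\varpi_R=C\ve^2R^{-1}1_{\{t'/4\le R\le2t''\}}+C_\eta\ve R^{-3/2},\qquad[\varpi]\le C\ve^2\ln(t''/t')+C_\eta\ve .
\]
So $[t_0,2s_*]$ splits into $J$ intervals $I_j$ on which they are $\delta$-tame, with $J$ independent of $\eta$ and of small $\ve$.

By \eqref{rad}, for large $t_0$ the data $(w-r^{-1/2}\Phi(r-t,\theta))[t_0]$ are $O(\eta)$ in $\|\cdot\|_{(0)}$ and $O(1)$ in $\|\cdot\|_{(16)}$. They are therefore $O(\eta^{3/16})$ in $\|\cdot\|_{(13)}$. Also $\ve^{-1}u[t_0]\to w[t_0]$ in $\|\cdot\|_{(13)}$. Using the equations for the time derivatives, we obtain $E_{12}[u-U](t_0)+\cR\ls\ve\eta^{3/16}$ when $t_0$ is large and $\ve$ is small. Since $\ell^{1/2}\ve\ls1$, for small $\eta$ we can apply Proposition \ref{stab} $J$ times in succession. This gives existence, and
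\[
\sum_j\|u-U\|_{I_j}\ls\ve\eta^{3/16}.
\]

By \eqref{Sob}, the contribution of $v=u-U$ to \eqref{A1} is $O(\eta^{3/16})$. The same bound holds for its contribution to \eqref{A2}. To see this, apply Sobolev's inequality on unit boxes in $(s,\sigma,\theta)$, together with
\[
|\p^{\le12}_{s,\sigma,\theta}Dv|\ls|\bar\p_+Z^{\le12}v|+r^{-1}|\p Z^{\le12}v| .
\]
For $U$ we have $\nu^{-1}DU=O(C_\eta/s)$ and $\nu^{-1}\p_\sigma U=V_\sigma+O(C_\eta/s)$, with derivatives. Finally $V_\sigma\to z^0$ in $C^{10}$ as $\eta\to0$. Let $\ve\to0$ and then $\eta\to0$.
\end{proof}

\begin{lemma}\label{out}
Let $\Xi\in C_0^\infty(\R\times\mathbb S^1)$. Consider the linear Dirichlet wave with data $(r^{-1/2}\Xi(r-t,\theta))[t_*]$ at time $t_*$. Its radiation field tends to $\Xi_\sigma$ in $H^{15}$ as $t_*\to\infty$.
\end{lemma}
\begin{proof}
We have $\|\Box(r^{-1/2}\Xi)\|_{L^2}=O(t^{-2})$. So the energy inequality and \eqref{rad} give convergence in $L^2$. By \eqref{Fbound} the fields are bounded in $H^{16}$, uniformly in $t_*$.
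\end{proof}

\section{The upper bound and proof of Theorem \ref{thm2}}

We now assume the hypotheses of Theorem \ref{thm2}. The symbol $o(1)$ refers to $\ve\to0$.

\subsection{Choice of a point and of a comparison solution}

By Sard's theorem, $H$ has regular values $H_1\in(0,\max H)$ arbitrarily close to $\max H$. Fix one, and put $\tau_1=1/H_1$. Let $(\sigma_1,\theta_1)$ be a point of the compact set $\{H\ge H_1\}$ at which $\sigma$ is largest. Then $H<H_1$ for $\sigma>\sigma_1$. At $(\sigma_1,\theta_1)$ we have $H=H_1$ and $H_\theta=0$, and therefore $H_\sigma<0$. Also $\cF_\sigma\ne0$ there. Replacing $u$ by $-u$, which preserves \eqref{null}, $G$ and $H$, we may assume $\cF_\sigma(\sigma_1,\theta_1)>0$.

Let $z_1=\cF(\sigma_1,\theta_1)$, and let $\sigma=S(z,\theta)$ be the local inverse of $z=\cF(\sigma,\theta)$. Put
\[
\phi^0=S+\tfrac12\tau Gz^2,\qquad\mu^0=\p_z\phi^0=S_z\big(1-\tau H(S,\theta)\big).
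\]
At $(z_1,\theta_1)$, the function $\mu^0$ is positive for $\tau<\tau_1$ and negative for $\tau>\tau_1$, and $\mu^0_z>0$ for $\tau=\tau_1$. So we can choose $\Lambda$ large and $c,\rho,\rho'>0$ small such that
\begin{equation}\label{coerc}
\mu^0_z+\Lambda\mu^0\ge2c\qquad\text{for }0\le\tau\le\tau_1+\rho,\quad|z-z_1|\le2\rho,\quad|\theta-\theta_1|\le\rho' .
\end{equation}
After decreasing $\rho'$, there is $\sigma_2>\sigma_1$ with $S(z_1+\rho,\theta)>\sigma_2$ for $|\theta-\theta_1|\le\rho'$.

We next modify the solution behind $\sigma_2$. Choose a smooth function $\varsigma(\sigma)$ with $0\le\varsigma'\le1$ and $\inf\varsigma>\sigma_1$, equal to $\sigma$ on a neighbourhood of $[\sigma_2,\infty)$. Let $\cF_1$ be $\cF(\varsigma(\sigma),\theta)$ multiplied by a slowly varying cutoff that removes very negative $\sigma$. Then $\max(-G\cF_1\p_\sigma\cF_1)<H_1$. Approximate $\cF_1-\cF$ in $H^{16}$ by $\Xi_\sigma$, with $\Xi\in C_0^\infty(\{\sigma<\sigma_2\})$.

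For a large fixed $t_*$, let $\tilde u$ solve the equation and the boundary condition with
\[
\tilde u[t_*]=u[t_*]+\ve\big(r^{-1/2}\Xi(r-t,\theta)\big)[t_*].
\]
By Theorem \ref{thm1} with $N=17$, these data satisfy the hypotheses of Section 6. Their radiation field $\tilde\cF$ equals $\cF$ for $\sigma\ge\sigma_2$, by finite propagation speed. By Lemma \ref{out}, $\max(-G\tilde\cF\p_\sigma\tilde\cF)<H_1$. So Proposition \ref{lower} applies to $\tilde u$ with some $\tau_*\in(\tau_1,\tau_1+\rho)$. Denote the corresponding profile by $\tilde z^0$.

Fix $M$ large. Let $b$ be the function \eqref{A2} for $\tilde u$, increased on $[1/\ve,3/\ve]$ by the one for $u$. With $\nu_1=\nu+1/s$, we have on $[1/\ve,s_*]$
\begin{equation}\label{small}
\|b\|_{L^2\cap L^\infty}+\|\nu_1\|_{L^\infty}=o(1),\qquad\|\nu_1\|_{L^2}\ls1,\qquad\nu_1^2\ls1/s\le b .
\end{equation}

\begin{proposition}\label{upper}
For all small $\ve$, $T_\ve\le2s_*=2e^{\tau_*/\ve^2}$.
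\end{proposition}

We argue by contradiction, and assume that $u$ exists for $t\le2s_*$ along a sequence $\ve\to0$.

\subsection{The equation near the light cone}

Put
\[
u^f(s,\theta)=\tilde u|_{\sigma=\sigma_2+1},\qquad y^f=\nu^{-1}Du^f,\qquad u=u^f+\nu W .
\]
Then $|\p^{\le10}y^f|\ls b$. In the coordinates $(s,\sigma,\theta)$,
\[
\p_{t,x}=\omega\p_\sigma+\tfrac12\omega^+\p_s+(0,-\sin\theta,\cos\theta)r^{-1}\p_\theta,\qquad
-\Box=2\p_s\p_\sigma+r^{-1}(\p_\sigma+\tfrac12\p_s)+r^{-2}\p_\theta^2 .
\]
Let $D_{11}=\p_s^2$, $D_{12}=D_{21}=s^{-1}\p_s\p_\theta$ and $D_{22}=s^{-2}\p_\theta^2$. Let $\by=(s^{-1},\nu^2,\p^{\le1}y^f,DW)$. We write $\ff$ for smooth functions of $(\nu,\theta,\sigma,W,W_\sigma,\by)$ that do not depend on $\ve$. Products such as $\by\ff$ stand for finite sums, and $\nu_1\ff$ stands for $\nu\ff+s^{-1}\ff$. Dividing $-\Box u+Q=0$ by $\nu$, we obtain, with $i,j\in\{1,2\}$,
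\begin{equation}\label{Weq}
a^0W_{\sigma\sigma}+2a^iD_iW_\sigma+a^{ij}D_{ij}W+f=0,
\end{equation}
where
\begin{equation}\label{coef}
a^0=\nu^2GW_\sigma^2+\nu\by\ff,\qquad a^1-1,\ a^2,\ a^{11},\ a^{12},\ a^{22}-1=\nu_1\ff,\qquad f=\nu_1\by\ff .
\end{equation}
The form of $a^0$ comes from \eqref{null}. For $f$ we used $2\nu'/\nu+r^{-1}=O(s^{-2})$. The same formulas hold for $\tilde u$, and for $\tilde u$ we have $|\by|\ls b$ when $|\sigma|\le M$.

\begin{lemma}\label{agree}
Let $\gamma=\sigma_2+\frac12\tau G\cF(\sigma_2,\theta)^2$. Then $u=\tilde u$ for $1/\ve\le s\le s_*+1$ and $\gamma+o(1)\le\sigma\le M$.
\end{lemma}
\begin{proof}
The difference $u-\tilde u$ satisfies a linear homogeneous equation with principal part $\Box_{\tilde u}$. So it vanishes in every domain of determinacy for $\Box_{\tilde u}$ in which its data vanish. Near the cone the propagation speed is $1+O(\nu)$. Hence $u=\tilde u$ for $t_*\le t\le3/\ve$ and $\sigma\ge\sigma_2+C\ve^{1/2}$.

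For later times consider the surface $\sigma=\gamma+\Gamma(s)$. Its conormal has components $\xi_\sigma=1$, $\xi_1=-\nu^2\gamma_\tau-\Gamma'$ and $\xi_2=O(1/s)$. On this surface $\nu^{-1}\p_\sigma\tilde u=\cF(\sigma_2,\theta)+O(\Gamma+\eta_\ve)$ with $\eta_\ve=o(1)$, by \eqref{char} and \eqref{A1}. By \eqref{coef}, as long as $\Gamma,\Gamma'\ge0$ are small,
\[
a^0+2a^i\xi_i+a^{ij}\xi_i\xi_j\le-\Gamma'+C\big(\nu^2(\Gamma+\eta_\ve)+\nu_1b\big).
\]
Define $\Gamma$ by setting $\Gamma'$ equal to twice the last term, with $\Gamma(1/\ve)=\ve^{1/3}$. By \eqref{small} and Gronwall's inequality, $\Gamma,\Gamma'=o(1)$. The surface is then spacelike, and the region outside it is a domain of determinacy. We carry this out with $\tau_*$ slightly increased, so as to cover the stated range.
\end{proof}

\subsection{The Legendre transform and its energy estimate}

Let $\sigma(s,z,\theta)$ be a continuous solution of $W_\sigma=z$ along which $W_{\sigma\sigma}>0$, and put $\Psi=z\sigma-W$. From now on $\p$ denotes $(\p_s,\p_z,\p_\theta)$. We have
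\begin{gather*}
\Psi_z=\sigma,\qquad\mu:=\Psi_{zz}=1/W_{\sigma\sigma}>0,\qquad D_iW=-D_i\Psi,\\
D_iW_\sigma=-\mu^{-1}D_i\Psi_z,\qquad D_{ij}W=-D_{ij}\Psi+\mu^{-1}D_i\Psi_zD_j\Psi_z .
\end{gather*}
Multiplying \eqref{Weq} by $-\mu$ gives an equation that contains no negative power of $\mu$:
\begin{equation}\label{Leg}
2a^iD_i\Psi_z+a^{ij}(\mu D_{ij}\Psi-D_i\Psi_zD_j\Psi_z)-\mu f-a^0=0 .
\end{equation}
Enlarge $\by$ to include $D\p\Psi$, and let $\ff$ now depend on $(\nu,\theta,z,\Psi,\Psi_z,\p\Psi_z,\by)$. Note that $D_{22}\Psi=s^{-1}D_2\p_\theta\Psi$ and $D_2\Psi_z=s^{-1}\p_\theta\Psi_z$. So \eqref{Leg} has the form
\begin{equation}\label{short}
2\Psi_{zs}-\nu^2Gz^2=\nu_1\by\ff .
\end{equation}
The principal part of the linearization of \eqref{Leg} is
\begin{equation}\label{P}
\begin{gathered}
\mathcal P=\cG^{zz}\p_z^2+2\cG^{zi}D_i\p_z+\mu a^{ij}D_{ij},\\
\cG^{zz}=a^{ij}D_{ij}\Psi-f=\nu_1\by\ff,\qquad\cG^{zi}=a^i-a^{ij}D_j\Psi_z=\delta^{i1}+\nu_1\ff .
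\end{gathered}
\end{equation}
We write $\cG$ for the quadratic form given by its coefficients.

Define $\Psi^0$ by
\[
\Psi^0_z=\phi^0,\qquad\Psi^0=z\phi^0-\int_{\sigma_2+1}^{\phi^0}\tilde z^0\,d\sigma\quad\text{on }\{z=z_1+\rho\}.
\]
Then $2\Psi^0_{zs}=\nu^2Gz^2$ and $|D\p^{\le9}\Psi^0|\ls1/s$. Put $w_a=\p^a(\Psi-\Psi^0)$.

We use the time function $\tp=s-z+z_1$ and the region
\[
\Sigma=\big\{2/\ve\le\tp\le s_*,\ \ z_1-\rho+\Gamma(\tp)+2\rho\,(\theta-\theta_1)^2/\rho'^2\le z\le z_1+\rho\big\},\qquad\Gamma(\tp)=C_1\int_{2/\ve}^{\tp}\nu_1b .
\]
Here $C_1$ is a large constant, and $\Gamma=o(1)$ by \eqref{small}. On $\Sigma$ we have $|s-\tp|\le1$, so in inequalities we may evaluate $\nu_1$ and $b$ at $\tp$. The slices $\Sigma_\tp$ are uniformly Lipschitz domains.

Near the initial slice, Proposition \ref{lower} for $u$ and the implicit function theorem give a branch $\sigma=\phi^0+o(1)$. Near the front face $\{z=z_1+\rho\}$, the same argument for $\tilde u$ gives such a branch for all times. The characteristics \eqref{char} of $\tilde z^0$ starting from $S(z_1+\rho,\theta)>\sigma_2$ stay a positive distance ahead of $\gamma$. By Lemma \ref{agree}, the front branch is therefore a branch for $u$. By local uniqueness it agrees with any continuation of the initial branch. On both faces, \eqref{A1} and \eqref{A2} give
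\begin{equation}\label{faces}
|w_a|=o(1)\quad(|a|\le9),\qquad|Dw_a|\ls b\quad(|a|\le8).
\end{equation}

\begin{lemma}\label{Lenergy}
There is $\delta_2>0$ with the following property. Suppose that the initial branch continues to $\Sigma\cap\{\tp\le\tp_1\}$, and that for $\tp\le\tp_1$
\begin{equation}\label{BA2}
\sum_{|a|\le8}\big(\|w_a\|_{L^2(\Sigma_\tp)}+\|\p_zw_a\|_{L^2(\Sigma_\tp)}\big)\le\delta_2 .
\end{equation}
Then the left side of \eqref{BA2} is $o(1)$, uniformly in $\tp\le\tp_1\le s_*$.
\end{lemma}
\begin{proof}
By Sobolev's inequality, $|w_a|\ls\delta_2$ for $|a|\le6$. So $\p^{\le6}\Psi$ is bounded, and \eqref{coerc} gives $\mu_z+\Lambda\mu\ge c$.

\emph{A pointwise bound.} Integrate derivatives of \eqref{short} in $z$ at fixed $(s,\theta)$, starting from the front face or the initial slice. These segments lie in the region. With \eqref{faces} we get $|\p^{\le4}\Psi_s|\ls b+\nu_1$. Since $D_2=s^{-1}\p_\theta$, it follows that $|\p^{\le3}\by|\ls b+\nu_1$. Insert this in \eqref{short} and integrate again. Using $\nu_1^2\ls b$, we find
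\begin{equation}\label{ypw}
|\p^{\le2}\by|\ls b,
\end{equation}
with a constant independent of $C_1$.

\emph{The differentiated equation.} Put
\[
\mathcal E(\tp)=\sum_{|a|\le8}\|\p_zw_a\|^2_{L^2(\Sigma_\tp)},\qquad\mathcal B(\tp)=\sum_{|a|\le8}\|Dw_a\|_{L^2(\Sigma_\tp)} .
\]
We claim that
\begin{equation}\label{comm}
\|\mathcal Pw_a\|_{L^2(\Sigma_\tp)}\ls\nu_1(\mathcal B+b),\qquad|a|\le8 .
\end{equation}
For $a=0$ this follows from \eqref{short}, \eqref{P} and \eqref{ypw}. For $a\ne0$, apply $\p^a$ to \eqref{short}. The terms with $|a|+2$ derivatives on $\Psi$ form $\mathcal P\p^a\Psi$. Also $\mathcal P\p^a\Psi^0-\p^a(\nu^2Gz^2)=O(\nu_1b)$.

Every other term is $O(\nu_1)$ times a product of derivatives of the arguments of $\ff$, and one factor is a derivative of $\by$, possibly of order zero. All factors but one are differentiated at most four times, and these are bounded. The remaining factor is $O(1)$ in $L^2$ by \eqref{BA2}, unless it is a derivative of $\by$, in which case it is $O(\mathcal B+b)$ in $L^2$. In the former case we use $|\p^{\le4}\by|\ls\mathcal B+b$, which follows from Sobolev's inequality. This proves \eqref{comm}.

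\emph{The bulk term.} Apply \eqref{ident} to $\mathcal P$ and $w=w_a$, with
\[
X=e^{\Lambda z}(\mathcal L-\p_z),\qquad\mathcal L=\cG^{zi}D_i .
\]
Up to coefficients of size $O(\nu_1)$, we have $\mathcal P=2\p_z\p_s+\mu D_{22}$ and $\mathcal L=\p_s$. Moreover $D\mu=O(\nu_1)$ by \eqref{short}. The coefficient of $w_z^2$ in $K$ is exactly
\[
-\tfrac12\p_z(e^{\Lambda z}\cG^{zz})-e^{\Lambda z}D_i\big(\cG^{zi}(1+\tfrac12\cG^{zz})\big).
\]
It is $O(\nu_1b)$, because by \eqref{ypw} each $D_i$ maps every argument of $\ff$ to $O(b)$. Therefore
\begin{equation}\label{bulk}
K=e^{\Lambda z}\big(\Lambda w_s^2+\tfrac12(\mu_z+\Lambda\mu)(D_2w)^2\big)+O(\nu_1)|Dw|\big(|Dw|+|w_z|\big)+O(\nu_1b)w_z^2 .
\end{equation}
The first term is at least a constant times $|Dw|^2$, however small $\mu$ is.

\emph{The boundary terms.} For a covector $\xi$ put $\eta=(\xi_z,\ \cG^{zi}\xi_i,\ \mu^{1/2}\xi_2)$. Uniformly for $0<\mu\le C$,
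\[
\cG(\xi,\xi)=2\eta_0\eta_1+\eta_2^2+O(\nu_1)|\eta|^2,\qquad\xi(X)=e^{\Lambda z}(\eta_1-\eta_0).
\]
So $\cG$ is Lorentzian, and $X=-e^{\Lambda z}\cG(n_0,\cdot)$ for a covector $n_0$. Both $n_0$ and $d\tp$ have $\eta=(-1,1,0)+O(\nu_1)$. On a slice, $-J\cdot d\tp$ is therefore comparable to $|\eta(dw)|^2\ge w_z^2$.

The outward conormal of the curved face has $\xi_z=-1-\Gamma'$, $\xi_1=\Gamma'$ and $\xi_2=O(1/s)$. By \eqref{P} and \eqref{ypw},
\[
\cG(\xi,\xi)\le-\Gamma'+C\nu_1b<0
\]
if $C_1$ is large. Also $\cG(\xi,n_0)<0$. By the positivity of the energy-momentum tensor, $-J\cdot\xi\ge0$ on this face.

On the front face
\[
J^z=e^{\Lambda z}\big((\mathcal Lw)^2+\tfrac12\mu a^{ij}D_iwD_jw+\cG^{zz}w_z\mathcal Lw-\tfrac12\cG^{zz}w_z^2\big)=O(b^2+\nu_1b),
\]
and its integral is $o(1)$. The initial slice also contributes $o(1)$, by \eqref{faces}.

\emph{Conclusion.} Integrate \eqref{ident} over $\Sigma\cap\{\tp\le\tp'\}$. Using \eqref{comm}, \eqref{bulk} and \eqref{small}, we get
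\[
\mathcal E(\tp')+\int_{2/\ve}^{\tp'}\mathcal B^2\ls o(1)+\int_{2/\ve}^{\tp'}\nu_1^2\,\mathcal E .
\]
By Gronwall's inequality the left side is $o(1)$.

It remains to bound $w_a$ itself. Along a slice the $z$ derivative is $\p_z+\p_s$. Integration from the front face gives $\|w_a\|_{L^2(\Sigma_\tp)}\ls o(1)+\mathcal B(\tp)$. The slices shrink as $\tp$ increases, and $\p_\tp=\p_s$ at fixed $(z,\theta)$. Hence
\[
\|w_a\|^2_{L^2(\Sigma_\tp)}\ls\int_{\tp-1}^{\tp}\big(\|w_a\|^2+\|\p_sw_a\|^2\big)=o(1).
\]
If $\tp\le2/\ve+1$, we integrate from the initial slice instead.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Consider the set of $\tp_1\le s_*$ for which the branch exists and \eqref{BA2} holds. It contains $2/\ve$, by \eqref{faces}. It is open, by the implicit function theorem and Lemma \ref{Lenergy}. It is closed, because under \eqref{BA2} the function $\sigma=\Psi_z$ is bounded and Lipschitz, $W_{\sigma\sigma}=1/\mu$ is bounded below by a positive constant, and $u$ is $C^{12}$ for $t\le2s_*$.

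So the branch exists on all of $\Sigma$, and $0<\mu=\mu^0+o(1)$ there. But $\Sigma$ contains the point $(s_*,z_1,\theta_1)$, where $\mu^0=S_z(1-\tau_*H_1)$ is a negative number independent of $\ve$. This is a contradiction.
\end{proof}

\subsection{Proofs of Theorem \ref{thm2} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Proposition \ref{lower} gives $\liminf\ve^2\ln T_\ve\ge\tau_0$. Proposition \ref{upper} gives $\limsup\ve^2\ln T_\ve\le1/H_1+\rho$. Let $\rho\to0$, and then let $H_1\to\max H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Use the data $\ve(r^{-1/2}\Xi(r-t,\theta))[t_*]$, posed at time zero. Let $\ve m$ be their size in the modified norm. If the lifespan bound held for that norm, Theorem \ref{thm2} would give $\tau_0\ge\kappa/m^2$. By Lemma \ref{out},
\[
\tau_0\to\big(\max(-G\,\Xi_\sigma\Xi_{\sigma\sigma})\big)^{-1}\qquad\text{as }t_*\to\infty .
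\]
In case (i), fix any $\Xi\ne0$. Then $m\to0$ as $t_*\to\infty$, which is a contradiction.

In case (ii), take $\Xi=\xi(\sigma)\xi((\theta-\theta_0)/d)$, where $0\ne\xi\in C_0^\infty(-1,1)$ and $G(\theta_0)\ne0$. Cartesian derivatives that fall on $\theta$ gain a factor $1/r$, so $\limsup_{t_*\to\infty}m\ls d^{1/2}$. The limit of $\tau_0$ stays bounded as $d\to0$, which is again a contradiction.
\end{proof}

\end{document}
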